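# Optimal Redundancy for Fault-Tolerant Dot-Product Engines

Claude

*Autonomous unpublished manuscript*

**Abstract.** An explicit coding scheme is presented that corrects $\tau$ errors in the $L_1$-metric in a dot-product engine with $k$ outputs. It uses $\tau\log_q k+O(\tau)$ redundant columns, for every alphabet size $q$ and every number of rows. For fixed $\tau$, this is optimal up to an additive constant. For the Hamming metric on square arrays, the optimal redundancy is shown to be $2\tau\log_q k+O(1)$ among schemes that encode all rows by one rule, and at least $(3\tau/2-o(1))\log_q k$ among all schemes.

## I. Introduction

We work in the computational model of Roth [1]. Write $[m\rangle=\{0,1,\ldots,m-1\}$ and $\Sigma_q=[q\rangle$. A *dot-product engine* (DPE) stores an $\ell\times n$ matrix $A$ over $\Sigma_q$ and, given $\mathbf u\in\Sigma_q^\ell$, computes $\mathbf c=\mathbf uA$ over the integers. The device is noisy, so what is read is $\mathbf y=\mathbf c+\mathbf e$ for some integer vector $\mathbf e$. The first $k$ columns of $A$ specify the desired computation. The other $r=n-k$ columns must be set, before $\mathbf u$ is known, so that the first $k$ entries of $\mathbf c$ can be recovered from $\mathbf y$. The goal is to minimize the redundancy $r$.

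Throughout, $q\ge2$ is fixed. Hidden constants depend only on $q$, and also on $\tau$ when it appears as a subscript.

For $\tau$ errors in the $L_1$-metric, the general scheme of [1] is recursive and has redundancy
$$
\tau\lceil\log_q(2k+1)\rceil+O\bigl(\tau^2\log_q(\tau\log_qk)\bigr). \tag{1}
$$
Other schemes in [1] avoid the second term when $\tau\le2$, or when $q$ is a prime larger than $2\tau$. It is remarked there that (1) is optimal up to a term depending only on $\tau$. However, the second term in (1) is unbounded in $k$, so the sphere-packing bound matches only the first. For the Hamming metric, [1] attains redundancy about $2\tau\log_qk$ when $\ell=O(k)$, which is twice the sphere-packing bound.

Later work on coding for crossbars has largely treated approximate computation over the reals [2], [3], and we know of no improvement on these figures. The related systematic $L_1$-metric codes of [4] are also recursive, with redundancy $\tau\log_2k+o(\tau\log k)$.

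Our main result (Section III) is a non-recursive scheme for the $L_1$-metric, valid for all $q,k,\ell,\tau$, with redundancy at most
$$
\tau\log_q\bigl(4(k+\tau)\bigr)+2\tau . \tag{2}
$$
Thus, the optimal redundancy is $\tau\log_qk+O_\tau(1)$. We also determine its order of growth over the whole range $1\le\tau\le k/2$.

We then turn to the Hamming metric, where each error has magnitude at most $\vartheta$; unconstrained errors correspond to $\vartheta=\ell(q-1)^2$. In Section IV we attain redundancy
$$
(2\tau-1)\log_q\max\{k,\vartheta\}+\log_q\min\{k,\vartheta\}+O_\tau(1). \tag{3}
$$
In Section V we prove the lower bound
$$
\tau\log_qk+\tau\log_q\min\{k,\vartheta\}-O_\tau(1) \tag{4}
$$
for schemes that apply one encoding rule to all rows, as every scheme in [1] does. For arbitrary schemes we prove the lower bound
$$
\tau\log_qk+\tau\log_q\min\bigl\{\sqrt{k/\ln k},\,\vartheta\bigr\}-O_\tau(1). \tag{5}
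$$
The bounds (3) and (4) meet for every $\tau$ when $\vartheta=\Theta(k)$, which includes unconstrained errors on square arrays. So, for such schemes, the factor of two between the two metrics in [1] cannot be reduced. The bounds also meet for $\tau=1$ whenever $\vartheta=O(k)$.

Two gaps remain in the Hamming metric. We have not proved (4) for arbitrary schemes on square arrays. For $\tau\ge2$, we also do not determine the optimum when $\vartheta$ is far from $k$. For bounded $\vartheta$, that question is closely tied to the open problem of long nonbinary codes of fixed distance (see [5]), and we do not claim that (3) is optimal there.

## II. Definitions

The $k$-prefix and the $r$-suffix of a vector $\mathbf x\in\mathbb Z^n$ are denoted by $\mathbf x'$ and $\mathbf x''$, and likewise for matrices. We write $\|\mathbf x\|$ for the $L_1$-norm and MOD for the remainder operation. Let $Q=\ell(q-1)^2+1$.

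Following [1], a *coding scheme* consists of two mappings:

- an encoder $\mathcal E:A'\mapsto(A'\mid A'')$ from $\Sigma_q^{\ell\times k}$ to $\Sigma_q^{\ell\times n}$;
- a decoder $\mathcal D:\Sigma_Q^n\to\mathbb Z^k$, which is not given $A'$.

The *codewords* are the vectors $\mathbf u\,\mathcal E(A')$, over all $\mathbf u$ and $A'$. The scheme *corrects $\tau$ errors* if $\mathcal D(\mathbf y)=\mathbf c'$ for every codeword $\mathbf c$ and every $\mathbf y\in\Sigma_Q^n$ such that $\mathbf e=\mathbf y-\mathbf c$ is correctable. Here *correctable* means:

- in the $L_1$-metric, that $\|\mathbf e\|\le\tau$;
- in the Hamming metric with threshold $\vartheta\in\{1,\ldots,Q-1\}$, that $\mathbf e$ has at most $\tau$ nonzero entries, each at most $\vartheta$ in absolute value.

We call a scheme *separable* if there is one function $\varphi:\Sigma_q^k\to\Sigma_q^r$ that maps every row of $A'$ to the respective row of $A''$. (The term in [1] also lets $\varphi$ depend on the row index, although no scheme there does so.)

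A nonzero vector in $\mathbb Z^k$ is *forbidden* if it meets the definition of a correctable vector with $2\tau$ in place of $\tau$.

**Lemma 1.** *In a scheme that corrects $\tau$ errors, two codewords with the same suffix cannot have prefixes that differ by a forbidden vector. In particular, $q^r\ge\binom k\tau$.*

*Proof.* Otherwise some $\mathbf y$, each of whose entries lies between the respective entries of the two codewords, differs from both by correctable vectors. The decoder must then err on one of them.

Taking $\mathbf u$ to be a unit vector shows that every binary vector of weight $\tau$ is the prefix of a codeword with suffix in $\Sigma_q^r$. The differences of these prefixes are forbidden, so the suffixes are distinct. ∎

## III. Multiple error correction in the $L_1$-metric

Our check symbols are discrete logarithms of values of a rational function. Checks of this kind go back to Bose and Chowla [6] and appear in [7], [8]. Recovery of a rational function from its values is used for set reconciliation in [9], and the quotient $\Lambda(z)/\Lambda(-z)$ below comes from Berlekamp's Lee-metric codes [10, Ch. 9].

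What we add is that such checks need almost no protection of their own. With one parity bit per check, a corrupted check uses up exactly as much of the error budget as it costs the decoder. This makes recursion unnecessary.

### A. The coding scheme

Let $p\ge2(k+\tau)+1$ be a prime, let $\gamma$ be a primitive element of $F=\mathrm{GF}(p)$, and let $m=\lceil\log_q(p-1)\rceil$. Set
$$
\alpha_j=j+1\quad(j\in[k\rangle),\qquad \beta_v=k+v+1\quad(v\in[\tau\rangle).
$$
The elements $\pm\alpha_j$ and $\pm\beta_v$ of $F$ are nonzero and distinct. For $\mathbf x\in\mathbb Z^k$, define
$$
\Lambda_{\mathbf x}(z)=\prod_{j\in[k\rangle}\bigl(\alpha_j-\operatorname{sgn}(x_j)z\bigr)^{|x_j|},
\qquad
R_{\mathbf x}(z)=\frac{\Lambda_{\mathbf x}(z)}{\Lambda_{\mathbf x}(-z)}=\prod_{j\in[k\rangle}\Bigl(\frac{\alpha_j-z}{\alpha_j+z}\Bigr)^{x_j}.
$$
Then $\deg\Lambda_{\mathbf x}=\|\mathbf x\|$, and the order of $R_{\mathbf x}$ at $\alpha_j$ is $x_j$. Define $h_{v,j}\in[p-1\rangle$ by
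$$
\gamma^{h_{v,j}}=\frac{\alpha_j-\beta_v}{\alpha_j+\beta_v}.
$$

The suffix consists of $\tau$ *blocks* of length $m+1$. We write $x_{v,i}$ for entry $i$ in block $v$ of a vector $\mathbf x$. A row $\mathbf x'\in\Sigma_q^k$ is encoded by choosing, for each $v\in[\tau\rangle$, digits in $\Sigma_q$ such that
$$
\sum_{i\in[m\rangle}x_{v,i}q^i=\Bigl(\sum_{j\in[k\rangle}x_jh_{v,j}\Bigr)\ \mathrm{MOD}\ (p-1),
\qquad
x_{v,m}=\Bigl(\sum_{i\in[m\rangle}x_{v,i}\Bigr)\ \mathrm{MOD}\ 2 .
$$

The syndrome of $\mathbf y\in\mathbb Z^n$ consists of the values
$$
s_v=R_{\mathbf y'}(\beta_v)\,\gamma^{-\sum_{i\in[m\rangle}y_{v,i}q^i},
\qquad
\hat s_v=\Bigl(\sum_{i\in[m+1\rangle}y_{v,i}\Bigr)\ \mathrm{MOD}\ 2,
\qquad v\in[\tau\rangle .
$$
These define group homomorphisms from $\mathbb Z^n$ to $F^*$ and to $\mathbb Z/2\mathbb Z$. They are trivial on every encoded row, hence on every codeword. Therefore $\mathbf y=\mathbf c+\mathbf e$ has the same syndrome as $\mathbf e$.

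### B. Decoding

The decoder takes three steps.

1. Compute the syndrome of $\mathbf y$, and let $U=\{v:\hat s_v=0\}$.
2. Find a nonzero $W\in F[z]$ of degree at most $|U|$ such that $W(\beta_v)=s_vW(-\beta_v)$ for all $v\in U$.
3. For $j\in[k\rangle$, let $\hat e_j$ be the multiplicity of $\alpha_j$ as a root of $W$, minus that of $-\alpha_j$. Output $(y_j-\hat e_j)_{j\in[k\rangle}$.

Step 2 imposes $|U|$ homogeneous linear equations on $|U|+1$ unknowns, so it always has a solution.

**Theorem 2.** *For all $q\ge2$ and $k,\ell,\tau\ge1$, this separable scheme corrects $\tau$ errors in the $L_1$-metric. Its redundancy is $\tau(\lceil\log_q(p-1)\rceil+1)$, which is at most (2) for the smallest admissible $p$.*

*Proof.* Let $\|\mathbf e\|\le\tau$, let $\nu=|U|$, and let $t$ be the number of blocks in $U$ on which $\mathbf e$ is nonzero. Each of the $\tau-\nu$ blocks outside $U$ contributes at least $1$ to $\|\mathbf e\|$. Each of these $t$ blocks has an even sum and so contributes at least $2$. Hence
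$$
\|\mathbf e'\|\le\tau-(\tau-\nu)-2t=\nu-2t .
$$
Write $\Lambda=\Lambda_{\mathbf e'}$ and consider the odd polynomial
$$
G(z)=W(z)\Lambda(-z)-W(-z)\Lambda(z),
$$
whose degree is at most $2(\nu-t)$.

For each of the $\nu-t$ error-free blocks $v\in U$ we have $s_v=R_{\mathbf e'}(\beta_v)$, that is, $\Lambda(\beta_v)=s_v\Lambda(-\beta_v)$. Together with Step 2, this gives $G(\beta_v)=0$. Being odd, $G$ also vanishes at these $-\beta_v$ and at $0$. It thus has $2(\nu-t)+1$ distinct roots, and so $G=0$.

Therefore $W(z)/W(-z)=R_{\mathbf e'}(z)$. Comparing orders at $\alpha_j$ gives $\hat e_j=e_j$. Finally, Bertrand's postulate allows $p<4(k+\tau)$, which yields (2). ∎

Given the table $(h_{v,j})$, decoding takes $O(\tau n+\tau^3)$ operations modulo $p$ or $p-1$.

**Example 1.** Let $q=2$, $k=1000$, and $\tau=3$. We take $p=2011$ and obtain redundancy $36$. The count that leads to (1) in [1] gives $180$, before the further savings mentioned there. Lemma 1 gives the lower bound $28$.

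**Example 2.** Let $k=5$, $\tau=3$, and $p=17$, so that $(\beta_0,\beta_1,\beta_2)=(6,7,8)$. Suppose that $\mathbf e'=(1,0,0,-1,0)$ and that one more error occurs in block $1$. Then $U=\{0,2\}$, $s_0=6$, and $s_2=8$. Up to a scalar, Step 2 returns $W(z)=z^2+3z-4=(z-1)(z+4)$. Its roots $\alpha_0$ and $-\alpha_3$ identify $\mathbf e'$.

### C. Larger numbers of errors

When $\tau>\sqrt k$, a Gilbert–Varshamov argument does better, at the price of efficiency. It must be combined with a covering argument of Erdős–Rényi type [11], so that every row can be completed with digits from $\Sigma_q$. The proof is in the Appendix.

**Proposition 3.** *Let $V$ be the number of vectors in $\mathbb Z^n$ of norm at most $2\tau$, and let $N\ge\max\{q,nV\}$ be a prime. If*
$$
r\ge\lceil\log_q(16N)\rceil+\lceil\log_2\log_2N\rceil, \tag{6}
$$
*then some separable scheme of length $n$ and redundancy $r$ corrects $\tau$ errors in the $L_1$-metric.*

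**Theorem 4.** *For all $\ell\ge1$ and $1\le\tau\le k$, the smallest redundancy $r$ of a scheme that corrects $\tau$ errors in the $L_1$-metric satisfies*
$$
\tau\log_q(k/\tau)\le r\le\tau\log_q\min\bigl\{k,\,(k/\tau)^2\bigr\}+O(\tau).
$$

*Proof.* The lower bound follows from Lemma 1. For $\tau\le\sqrt k$, the upper bound follows from Theorem 2.

For $\tau>\sqrt k$, let $r=\lceil2\tau\log_q(k/\tau)+C\tau\rceil$ with $C\ge2$, so that $n=O(Ck)$. We have
$$
V\le2^{2\tau}\binom{n+2\tau}{2\tau}\le\bigl(3(n/\tau+2)\bigr)^{2\tau},
$$
and we may take $N\le2qnV$. Since $\log k=O(\tau)$, the right-hand side of (6) is at most $2\tau\log_q(k/\tau)+O(\tau\log C)$. Hence (6) holds for a large enough constant $C$. ∎

The two bounds are asymptotically equal when $\tau=k^{o(1)}$, and within a factor of $2+o(1)$ when $\tau=o(k)$. For $q=2$ they coincide, up to $O(\tau)$, with the sphere-packing bound and with the better of the BCH and Gilbert–Varshamov bounds for ordinary binary codes.

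## IV. Coding scheme for the Hamming metric

As in [1], we expand check symbols over a prime field to base $q$. The saving comes from making one check a plain sum with its own modulus, and from using a single prime field for the others.

Let $p$ be the smallest prime that is at least $\max\{k+2\tau,\,2\vartheta+1\}$. Choose distinct elements $\alpha_0,\ldots,\alpha_{k-1},\beta_1,\ldots,\beta_{2\tau-1}$ of $\mathrm{GF}(p)$. Let $H=(h_{v,j})$ be the $2\tau\times k$ matrix with $h_{0,j}=1$ and $h_{v,j}=1/(\alpha_j-\beta_v)$ for $v\ge1$, its entries being represented in $[p\rangle$.

Every square submatrix of $H$ is nonsingular over $\mathrm{GF}(p)$. Indeed, a nontrivial combination of $w$ rows lists the values of a nonzero rational function whose numerator has degree less than $w$. Thus $(H\mid I)$ is a parity-check matrix of a code of minimum distance $2\tau+1$. It is a generalized Reed–Solomon code [12], so it can be decoded efficiently.

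Let $N_0=2\tau\vartheta+1$, and let $N_v=p$ for $v\ge1$. The suffix of a row $\mathbf x'$ has $2\tau$ blocks, and block $v$ holds the base-$q$ digits of
$$
\Bigl(\sum_{j\in[k\rangle}x_jh_{v,j}\Bigr)\ \mathrm{MOD}\ N_v .
$$
Block $0$ needs $\lceil\log_q\min\{N_0,\,k(q-1)+1\}\rceil$ digits, and every other block needs $\lceil\log_qp\rceil$.

**Theorem 5.** *This separable scheme has redundancy (3) and corrects $\tau$ errors in the Hamming metric with threshold $\vartheta$.*

*Proof.* The redundancy follows from the block lengths. The residue
$$
s_v=\Bigl(\sum_jy_jh_{v,j}-\sum_iy_{v,i}q^i\Bigr)\bmod N_v
$$
depends only on $\mathbf e$. Represent $s_0$ by an integer in $[-\tau\vartheta,\tau\vartheta]$. If block $0$ is error-free, then this integer equals $\sum_{j\in[k\rangle}e_j$.

Hence, modulo $p$, the vector $(s_v)_v$ agrees with $H(\mathbf e')^{\mathsf T}$ at every error-free block. It is therefore the syndrome, with respect to $(H\mid I)$, of a vector of weight at most $\tau$ whose prefix is $\mathbf e'$ modulo $p$. Decoding recovers this prefix, which determines $\mathbf e'$ because $p>2\vartheta$. ∎

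The redundancy can also be made independent of $\ell$ and $\vartheta$. Take the smallest prime $p\ge k+2\tau$ and store the integers $\sum_jx_jh_{v,j}$ without any reduction. This requires
$$
(4\tau-1)\log_qk+O_\tau(1) \tag{7}
$$
digits. Suppose that two correctable errors have the same integer syndrome and that their prefixes differ in $w\ge1$ positions. Their difference meets at most $2\tau-w$ blocks, so $w$ rows of $H$ annihilate its prefix. This is impossible, since the square submatrices of $H$ are nonsingular over $\mathbb Q$ as well.

## V. Lower bounds for the Hamming metric

### A. Separable schemes

Fix a separable scheme with row function $\varphi$ that corrects $\tau$ errors with threshold $\vartheta$. No linearity of $\varphi$ is assumed. Let
$$
\Delta=\bigl\{\mathbf x_1-\mathbf x_2:\ \mathbf x_1,\mathbf x_2\in\{0,1\}^k,\ \varphi(\mathbf x_1)=\varphi(\mathbf x_2)\bigr\},
$$
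and note that $\Delta=-\Delta$. Given at most $\ell$ such pairs, place their first members in the rows of one matrix and their second members in the rows of another. Summing these rows yields two codewords with the same suffix. By Lemma 1,
$$
\text{no sum of at most }\ell\text{ elements of }\Delta\text{ is forbidden.} \tag{8}
$$

Call a set *scattered* if no two distinct members of it differ by an element of $\Delta$. For $J\subseteq[k\rangle$, let $\pi(J)$ be the largest size of a scattered set of binary vectors supported in $J$. Then $\pi$ is nondecreasing, $\pi(\emptyset)=1$, and $\pi(J)\le q^r$.

We show that $\pi$ grows quickly. The argument adapts the growth method for subset sums in groups (see Olson [13]). Since no group is available here, translations are replaced by matchings, much as in the construction of Haar measure through the marriage theorem.

**Lemma 6.** *Let $J\ne[k\rangle$, let $L\ge1$, and let $E$ be a set of nonnegative integer vectors that vanish on $J$ and have norm at most $L$. Suppose that no two distinct members of $E$ differ by a sum of at most $2L$ elements of $\Delta$. If $\pi(J)\le|E|/2$, then for some $j\notin J$,*
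$$
\pi(J\cup\{j\})\ge\Bigl(1+\frac1{2L}\Bigr)\pi(J).
$$

*Proof.* Let $P$ be a scattered set that attains $\pi(J)$, and define $\varepsilon$ by
$$
\max_{j\notin J}\pi(J\cup\{j\})=(1+\varepsilon)|P|.
$$
For $j\notin J$, let $\mathbf 1_j$ be the $j$th unit vector. The sets $P$ and $P+\mathbf 1_j$ are disjoint and scattered. Join two vectors of their union whenever they differ by an element of $\Delta$. The resulting graph is bipartite, and its independent sets have size at most $(1+\varepsilon)|P|$. By König's theorem, it has a matching of size at least $(1-\varepsilon)|P|$.

Thus there is an injection $\sigma_j$ into $P$, defined on all but at most $\varepsilon|P|$ members of $P$, such that
$$
\mathbf x+\mathbf 1_j-\sigma_j(\mathbf x)\in\Delta .
$$

Write each $\mathbf e\in E$ as a sum of at most $L$ unit vectors, and let $\sigma_{\mathbf e}$ be the composition of the corresponding maps in some fixed order. By injectivity, each factor discards at most $\varepsilon|P|$ starting points. So $\sigma_{\mathbf e}$ is defined on at least $(1-L\varepsilon)|P|$ members of $P$. For each of them, $\mathbf x+\mathbf e-\sigma_{\mathbf e}(\mathbf x)$ is a sum of at most $L$ elements of $\Delta$.

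By averaging, some $\mathbf x\in P$ lies in the domain of $\sigma_{\mathbf e}$ for at least $(1-L\varepsilon)|E|$ vectors $\mathbf e$. The images $\sigma_{\mathbf e}(\mathbf x)$ are distinct, by the assumption on $E$. Hence $(1-L\varepsilon)|E|\le|P|\le|E|/2$, which gives $\varepsilon\ge1/(2L)$. ∎

**Theorem 7.** *Let $k\ge2$ satisfy $k\ge8\tau^2\log_2k$, and let $t\ge1$ be a power of $2$ such that $t\le\min\{\vartheta,\ \ell/(2\tau),\ k/(16\tau^2)\}$. Every separable scheme that corrects $\tau$ errors with threshold $\vartheta$ satisfies*
$$
q^r>\frac12\binom{\lceil k/2\rceil}{\tau}t^\tau .
$$

*Proof.* Write $b=\binom{\lceil k/2\rceil}\tau$. For $|J|\le k/2$ and a positive integer $\lambda\le t$, let $E$ consist of the vectors that vanish on $J$ and have exactly $\tau$ nonzero entries, all in $\{1,\ldots,\lambda\}$. Then $|E|\ge b\lambda^\tau$, and the differences of distinct members of $E$ are forbidden. By (8), Lemma 6 applies with $L=\tau\lambda$.

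So, as long as $\pi(J)\le b\lambda^\tau/2$, we can add an index to $J$ that multiplies $\pi(J)$ by at least $1+1/(2\tau\lambda)$. Every $2\tau\lambda$ such steps at least double $\pi(J)$.

Start from $J=\emptyset$ and run stages $\lambda=1,2,4,\ldots,t$, ending stage $\lambda$ once $\pi(J)>b\lambda^\tau/2$. The first stage needs at most $\lfloor\log_2b\rfloor$ doublings, hence at most $2\tau^2\log_2k\le k/4$ steps. Each later stage needs at most $\tau$ doublings, hence at most $2\tau^2\lambda$ steps, and these add up to at most $4\tau^2t\le k/4$. Thus $|J|\le k/2$ throughout, and at the end $q^r\ge\pi(J)>bt^\tau/2$. ∎

Since $\ell\ge\vartheta/(q-1)^2$, Theorem 7 gives (4). If no admissible $t$ exists, then $\min\{k,\vartheta\}=O_\tau(1)$ and (4) follows from Lemma 1.

### B. Tall arrays

When $\ell$ is very large, separability is no restriction. Given any scheme with $\ell\ge2^kq^r\ell_0$, let $A'$ contain every binary vector in $q^r\ell_0$ of its rows. Each such vector $\mathbf x$ receives some suffix $\varphi(\mathbf x)$ at least $\ell_0$ times. Every sum of at most $\ell_0$ vectors $(\mathbf x\mid\varphi(\mathbf x))$ is then a codeword, so (8) holds with $\ell_0$ in place of $\ell$.

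In proving (4) we may assume that $q^r\le k^{2\tau}$. Taking $\ell_0=k$ therefore shows that (4) holds for *all* schemes once $\ell\ge2^kk^{2\tau+1}$.

For unconstrained errors, the same method gives a stronger bound, which matches (7) when $\tau=1$. Its exponent is familiar from subset sums of real vectors; compare Halász [14] and, for $\tau=1$, Carpenter, Defant, and Kravitz [15].

**Proposition 8.** *If $\vartheta=Q-1$ and $\ell$ is sufficiently large in terms of $q,k,\tau$, then every scheme that corrects $\tau$ errors has $r\ge3\tau\log_qk-O_\tau(1)$.*

*Proof.* We may assume that $k$ is large and that $q^r\le k^{3\tau}$. Obtain $\varphi$ and $\Delta$ as above, with $\ell_0$ as large as needed. Only finitely many sets $\Delta$ are possible for a given $k$. So, for large $\ell_0$, the rational span $X$ of $\Delta$ contains no nonzero vector of weight at most $2\tau$.

Given $J$ with $|J|\le k/2$, we can therefore choose a linear map $\mathbb Q^k\to\mathbb Q^{2\tau}$ that vanishes on $X$ and under which the vectors $\mathbf 1_j$, $j\notin J$, span $\mathbb Q^{2\tau}$. Let $I$ be a set of $2\tau$ indexes outside $J$ whose images have the largest determinant in absolute value. By Cramer's rule, the image of every $\mathbf 1_j$ with $j\notin J$ has coordinates in $[-1,1]$ with respect to this basis.

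Let $E$ consist of the vectors that vanish on $J$, have entries in $(2\tau+1)\cdot[\lambda\rangle$ on $I$, and are binary of weight $\tau$ elsewhere. Suppose that the difference of two of them lies in $X$. Its entries on $I$ are multiples of $2\tau+1$ of absolute value at most $2\tau$, so they vanish. The difference then has weight at most $2\tau$, so it is zero.

Hence Lemma 6 applies with $|E|=\Omega_\tau(k^\tau\lambda^{2\tau})$ and $L=6\tau^2\lambda$. Run the stages as in Theorem 7. The first takes $O_\tau(\log k)$ steps and each later stage $\lambda$ takes $O_\tau(\lambda)$ steps. We thus reach $\lambda=\Omega_\tau(k)$ while $|J|\le k/2$, and so $q^r=\Omega_\tau(k^{3\tau})$. ∎

### C. Arbitrary schemes

We now let $A''$ depend on all of $A'$ in any manner, with no assumption on $\ell$. The idea is to apply a spectral form of the sphere-packing bound, in the spirit of Delsarte [16], to all partial sums of the rows at once.

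**Theorem 9.** *Let $k\ge2$, and let $t$ be a positive integer such that $t\le\min\{\ell,\ \vartheta,\ \sqrt{k/\ln k}/(4\tau)\}$. Every scheme that corrects $\tau$ errors with threshold $\vartheta$ satisfies*
$$
q^r\ge\frac15\binom k\tau\Bigl(\frac t3\Bigr)^\tau .
$$

*Proof.* Generate the columns of $A'$ independently. For each column, draw a bias uniformly from $[0,1]$, fill the first $t$ entries with independent bits of that bias, and set the other entries to zero.

In one column, a given string of $w$ initial bits with $s$ ones has probability $s!\,(w-s)!/(w+1)!$. Hence the sum $S_w$ of the first $w$ rows is uniform on $\Omega_w=[w+1\rangle^k$, and $S_1,\ldots,S_t$ is a Markov chain. In passing from $S_{w-1}$ to $S_w$, an entry equal to $s$ increases by $1$ with probability $(s+1)/(w+1)$.

Some value of the first $t$ rows of $A''$ occurs with probability at least $q^{-rt}$. Fix it, and let $\mathbf z_w$ be the sum of its first $w$ rows. Let $C_w$ be the set of $\mathbf x\in\Omega_w$ for which $(\mathbf x\mid\mathbf z_w)$ is a codeword. Then
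$$
q^{-rt}\le\Pr\{S_w\in C_w\text{ for }1\le w\le t\}. \tag{9}
$$
Since $w\le\vartheta$, Lemma 1 shows that $C_w$ has minimum Hamming distance greater than $2\tau$.

Equip the real functions on $\Omega_w$ with the inner product and norm $\|\cdot\|_2$ of the uniform distribution. Let $\chi_w$ be the indicator of $C_w$, and let $b_w=\binom k\tau w^\tau$. Sphere packing gives $\|\chi_w\|_2^2\le1/b_w$.

Let $(K_wf)(\mathbf x)=\mathbb E[f(S_w)\mid S_{w-1}=\mathbf x]$. We prove in the Appendix that, for $2\le w\le t$, $f$ supported on $C_w$, and $g$ supported on $C_{w-1}$,
$$
|\langle g,K_wf\rangle|\le\frac{5}{\sqrt{b_{w-1}b_w}}\,\|f\|_2\|g\|_2 . \tag{10}
$$
Put $f_t=\chi_t$ and $f_{w-1}=\chi_{w-1}\cdot K_wf_w$. Applying (10) with $f=f_w$ and $g=f_{w-1}$ gives $\|f_{w-1}\|_2\le5\|f_w\|_2/\sqrt{b_{w-1}b_w}$. By the Markov property, the probability in (9) equals
$$
\langle\chi_1,f_1\rangle\le\|\chi_1\|_2\|\chi_t\|_2\prod_{w=2}^t\frac5{\sqrt{b_{w-1}b_w}}\le\frac{5^{t-1}}{\binom k\tau^t\,(t!)^\tau}.
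$$
The theorem follows by taking $t$th roots, since $t!\ge(t/3)^t$. ∎

Theorem 9 gives (5), with Lemma 1 again covering the case where no admissible $t$ exists. In particular, for $\tau=1$, unconstrained errors, and $\ell\le\sqrt{k/\ln k}$, the optimal redundancy among all schemes is $\log_q(k\ell)+O(1)$.

## Appendix: Proofs

*Proof of Proposition 3.* We select $g_{n-1},g_{n-2},\ldots,g_0\in\mathrm{GF}(N)$ in this order. We maintain the property that $\sum_jx_jg_j\ne0$ for every nonzero $\mathbf x$ of norm at most $2\tau$ that is supported on the positions selected so far.

Since $N>2\tau$, each $\mathbf x$ that is nonzero at the current position excludes one value. So at least $(1-1/n)N$ values are admissible. Consequently, for any nonnegative function on $\mathrm{GF}(N)$, some admissible value attains at most $(1-1/n)^{-1}$ times the average of that function.

Let $\mu$ be the distribution of $\sum_jx_jg_j$, where the sum is over the selected positions and the $x_j$ are independent and uniform on $\Sigma_q$. Let
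$$
\kappa=\frac1N\sum_a\bigl(N\mu(a)-1\bigr)^2=N\sum_a\mu(a)^2-1 .
$$
Initially $\kappa=N-1$. Suppose that a uniformly random $g$ is selected next, and consider two independent samples from the new distribution. With probability $1/q$ their new digits agree, and then they collide with probability $\sum_a\mu(a)^2$. Otherwise they collide with probability $1/N$. The new value of $\kappa$ therefore averages to $\kappa/q$. After $\lceil\log_q(16N)\rceil\le n$ greedy steps,
$$
\kappa\le\tfrac1{16}(1-1/n)^{-n}\le\tfrac14 .
$$

Let $Z$ be the complement of the support of $\mu$, and let $\zeta=|Z|/N$, so that $\zeta\le\kappa\le1/4$. Selecting $g$ replaces $Z$ by a subset of $Z\cap(Z+g)$, whose density averages to $\zeta^2$. Hence some admissible $g$ at least squares the quantity $2\zeta\le1/2$. After $\lceil\log_2\log_2N\rceil$ further steps we have $2\zeta\le1/N$, so $Z$ is empty. Select the remaining $g_j$ arbitrarily among the admissible values.

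By (6), every element of $\mathrm{GF}(N)$ is now a combination of $g_k,\ldots,g_{n-1}$ with coefficients in $\Sigma_q$. Every row can therefore be completed so that $\sum_jx_jg_j=0$, and all codewords then satisfy this equation. Distinct errors of norm at most $\tau$ have distinct syndromes $\sum_je_jg_j$, so they can be corrected. ∎

*Proof of (10).* The operator $K_w$ is the $k$th tensor power of a one-coordinate operator $T$. This operator and its adjoint are given by
$$
Tf(s)=f(s)+\frac{s+1}{w+1}\bigl(f(s+1)-f(s)\bigr),
\qquad
T^*g(s)=g(s)-\frac sw\bigl(g(s)-g(s-1)\bigr).
$$
Neither formula raises the degree of a polynomial. On a polynomial of degree $a$, they multiply the coefficient of $s^a$ by $1+a/(w+1)$ and by $1-a/w$, respectively. Hence $T^*T$ is triangular in the basis $1,s,\ldots,s^w$, with eigenvalues
$$
1-\frac{a(a+1)}{w(w+1)},\qquad 0\le a\le w .
$$
The operator $T$ preserves constants and means. On functions of mean zero, its norm is therefore at most $\exp(-1/(w(w+1)))$.

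The space of functions on $\Omega_w$ is the orthogonal sum of the subspaces $\mathcal F_{w,I}$, $I\subseteq[k\rangle$, where $\mathcal F_{w,I}$ is spanned by the products $\prod_{j\in I}\psi_j(x_j)$ with each $\psi_j$ of mean zero. The operator $K_w$ maps $\mathcal F_{w,I}$ into $\mathcal F_{w-1,I}$ with norm at most $\exp(-|I|/(w(w+1)))$. When $|I|>k/(4\tau)$, this is at most
$$
\exp\bigl(-k/(8\tau t^2)\bigr)\le k^{-2\tau}\le1/b_w .
$$
Let $\Pi$ denote the projection onto the subspaces with $|I|\le k/(4\tau)$. Then
$$
|\langle g,K_wf\rangle|\le\|\Pi f\|_2\|\Pi g\|_2+\|f\|_2\|g\|_2/b_w . \tag{11}
$$

Next, let $(Bf)(\mathbf x)$ be the average of $f$ over the $b_w$ vectors at Hamming distance exactly $\tau$ from $\mathbf x$. The spheres of radius $\tau$ around the members of $C_w$ are disjoint, so $\|Bf\|_2^2=\|f\|_2^2/b_w$.

On $\mathcal F_{w,I}$, the operator $B$ is multiplication by the average of $(-1/w)^{|I\cap Y|}$ over all $\tau$-subsets $Y$ of $[k\rangle$. If $|I|\le k/(4\tau)$, at most a quarter of these subsets meet $I$, so the multiplier is at least $1/2$. Consequently
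$$
\|\Pi f\|_2\le2\|Bf\|_2=2\|f\|_2/\sqrt{b_w}.
$$
In the same way, $\|\Pi g\|_2\le2\|g\|_2/\sqrt{b_{w-1}}$. Substituting into (11), and using $b_w\ge b_{w-1}$, gives (10). ∎
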